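\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the convergence of the Sacks-Uhlenbeck flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hong and Yin that the Sacks-Uhlenbeck flows of a closed surface exist for all time and subconverge, as $\alpha\to1$, to a weak solution of the harmonic map flow. It rests on a weighted energy inequality and one $L^p$ estimate. As an application, we prove their energy identity for minimizing sequences by induction on the energy, without a bubble tree.
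\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian surface and $N$ a closed submanifold of $\Real^k$. Harmonic maps from $M$ to $N$ are the critical points of
\[
E(u)=\int_M\abs{\nabla u}^2dv .
\]
They can be sought by the heat flow of Eells and Sampson \cite{ES}. On a surface this flow has a global weak solution (Struwe \cite{St1}), but it can blow up in finite time \cite{CDY}. They can also be sought, following Sacks and Uhlenbeck \cite{SU}, as limits for $\alpha\downarrow1$ of critical points of
\[
E_\alpha(u)=\int_Me_\alpha(u)\,dv,\qquad e_\alpha(u)=(1+\abs{\nabla u}^2)^\alpha .
\]
Hong and Yin \cite{HY} combined the two methods in the $\alpha$-flow
\begin{equation}\label{flow}
\partial_tu=\triangle u+(\alpha-1)\frac{\nabla\abs{\nabla u}^2\cdot\nabla u}{1+\abs{\nabla u}^2}+A(u)(\nabla u,\nabla u),\qquad u(\cdot,0)=u_0 ,
\end{equation}
where $A$ is the second fundamental form of $N$. The four theorems below are theirs, with the same numbers. What this paper contributes is simpler proofs. As in the proofs in \cite{HY}, $\alpha$ is close to $1$ and limits are taken along subsequences.

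\begin{thm}\label{thm:global}
There is $\alpha_0=\alpha_0(M,N)>1$ such that, for $1<\alpha\le\alpha_0$ and any smooth $u_0:M\to N$, problem \eqref{flow} has a unique smooth solution $u_\alpha$ on $M\times[0,\infty)$. Every sequence $t_i\to\infty$ has a subsequence along which $u_\alpha(\cdot,t_i)$ converges smoothly to a critical point of $E_\alpha$.
\end{thm}

The main theorem concerns the limit $\alpha\to1$. Write $R_M$ for the injectivity radius of $M$ and $d_x$ for the distance from $x$. Fix $0<r_0\le\frac12\min\{1,R_M\}$ and a continuous cut-off function $\varphi:M\times M\to[0,1]$ such that $\varphi_x=\varphi(x,\cdot)$ equals $1$ on $B_{r_0}(x)$. For $z=(x,t)$, call $R$ \emph{admissible} if $0<R<R_M$ and $4R^2\le t$, and in that case set
\[
\Psi^\alpha_R(u,z)=R^{2\alpha-2}\int_{t-4R^2}^{t-R^2}\int_M\frac{e_\alpha(u(s))}{t-s}\exp\Big(\frac{-d_x^2}{4(t-s)}\Big)\varphi_x^2\,dv\,ds .
\]

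\begin{thm}\label{thm:main}
Let $u_0$ be smooth and let $\eps_0>0$ be small enough, depending on $M$, $N$, $r_0$ and $E(u_0)$. Every sequence $\alpha_i\downarrow1$ has a subsequence for which the set
\[
\Sigma=\Big\{z\in M\times(0,\infty):\ \liminf_{i\to\infty}\Psi^{\alpha_i}_R(u_{\alpha_i},z)\ge\eps_0\ \text{for all admissible }R\Big\}
\]
has the following properties.

(i) $\Sigma$ is closed in $M\times[0,\infty)$, and $u_{\alpha_i}$ converges smoothly to a map $u$ on compact subsets of $M\times[0,\infty)\setminus\Sigma$.

(ii) For $0<t_1<t_2<\infty$, the $2$-dimensional parabolic Hausdorff measure $\mathcal P^2(\Sigma\cap(M\times[t_1,t_2]))$ is finite. Every slice $\Sigma_t=\{x:(x,t)\in\Sigma\}$ is finite.

(iii) $u$ is a weak solution of the harmonic map flow with initial value $u_0$.
\end{thm}

The limit is related to Struwe's solution $\hat u$ as follows.

\begin{thm}\label{thm:compare}
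The time $T=\inf\{t:\Sigma_t\ne\emptyset\}$ is the first singular time of $\hat u$, and $u=\hat u$ for $t<T$. If $T<\infty$, then $\Sigma_T=\{p_1,\dots,p_n\}$ is the set of blow-up points of $\hat u$ at time $T$. If, as $t\uparrow T$ and $i\to\infty$,
\begin{align*}
\abs{\nabla\hat u(t)}^2dv&\rightharpoonup\abs{\nabla\hat u(T)}^2dv+\textstyle\sum_j\hat m_j\delta_{p_j},\\
e_{\alpha_i}(u_{\alpha_i}(T))\,dv&\rightharpoonup(1+\abs{\nabla u(T)}^2)\,dv+\textstyle\sum_jm_j\delta_{p_j},
\end{align*}
then $m_j\le\hat m_j$.
\end{thm}

The proof of Theorem \ref{thm:main} in \cite{HY} follows the scheme that Struwe \cite{St2} and Chen and Struwe \cite{CS} devised for higher dimensions. It uses a Bochner formula, a parabolic monotonicity formula with error terms, Schoen's rescaling argument \cite{Sch} and Moser iteration, and then $L^p$ and Schauder theory. Later treatments of related limits \cite{HTY,HM} keep this scheme. We show that the $L^p$ and Schauder theory is enough, once it is combined with the energy inequality. There are two points.

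First, a Gaussian weight in the energy identity gives a monotone quantity after one completion of the square, because in dimension two no power of the scale has to be gained (Lemma \ref{lem:energy}). This is the integral maximum principle of Aronson and Grigor'yan \cite{Ar,Gr}. For Gaussian weights in the two-dimensional harmonic map flow, see Waldron \cite[\S3]{Wa}.

Second, where the energy is small, both nonlinear terms of \eqref{flow} can be absorbed into the $L^5$ estimate for the heat equation. One application of that estimate makes $\nabla u$ H\"older continuous, uniformly in $\alpha$ (Lemmas \ref{lem:Lp} and \ref{lem:smooth}). Absorption of this kind goes back to \cite{SU} and \cite{St1}. The closest precedent is \cite[\S2.3]{HTY}, where an $L^p$ estimate is closed by interpolation to prove global existence of the Yang-Mills $\alpha$-flow for fixed $\alpha$. Small energy estimates under a hypothesis like ours are also known for the $\alpha$-Dirac-harmonic map flow; see \cite{JLZ} and \cite[Lemma 3.7]{JZ}.

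The same $L^p$ lemma, with $p=2$, leads to the application.

\begin{thm}\label{thm:identity}
Let $u_i:M\to N$ be smooth maps forming a minimizing sequence for $E$ in a homotopy class, and let $u_i\rightharpoonup u$ in $W^{1,2}$. Then $u$ is harmonic, and there are harmonic maps $\omega_1,\dots,\omega_l:S^2\to N$, $l\ge0$, with
\begin{equation}\label{identity}
\lim_{i\to\infty}E(u_i)=E(u)+\sum_{j=1}^lE(\omega_j).
\end{equation}
If $\pi_2(N)=0$, then $u_i\to u$ strongly in $W^{1,2}$ and $u$ minimizes $E$ in the given class.
\end{thm}

Earlier results of this type are in \cite{DK,CT}. We take from \cite{HY} the idea of improving the sequence by the flow. In place of their bubble tree and reference map, we cut off one bubble and observe that what remains is almost minimizing in its own homotopy class. The cutting and gluing constructions are classical; compare \cite[\S5]{SU}, \cite{DK} and \cite{DVS}.

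Section \ref{sec:global} contains the estimates and the proof of Theorem \ref{thm:global}. Theorems \ref{thm:main} and \ref{thm:compare} are proved in Section \ref{sec:limit}, and Theorem \ref{thm:identity} in Section \ref{sec:appl}. The appendix reduces local existence to the standard theorem for parabolic systems. No result of \cite{HY} is used.

\section{Global existence and convergence for fixed $\alpha$}\label{sec:global}

We begin with the energy inequalities.

\begin{lem}\label{lem:energy}
Let $1<\alpha\le3/2$ and let $u$ be a smooth solution of the $\alpha$-flow on $M\times[a,b]$. Then
\begin{equation}\label{energy}
E_\alpha(u(b))+\int_a^b\int_M\abs{\partial_tu}^2dv\,dt\le E_\alpha(u(a)),
\end{equation}
and for $x\in M$ and $\lambda>3(b-a)$,
\begin{equation}\label{gauss}
\int_Me_\alpha(u(b))\exp\Big(\frac{-d_x^2}{\lambda-3(b-a)}\Big)dv\le\int_Me_\alpha(u(a))\exp\Big(\frac{-d_x^2}{\lambda}\Big)dv .
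\end{equation}
In particular, if $r>0$ and $\lambda\ge r^2+3(b-a)$, then
\begin{equation}\label{ball}
\int_{B_r(x)}e_\alpha(u(b))\,dv\le3\int_Me_\alpha(u(a))\exp\Big(\frac{-d_x^2}{\lambda}\Big)dv .
\end{equation}
\end{lem}

\begin{proof}
Put $\sigma=(1+\abs{\nabla u}^2)^{\alpha-1}\ge1$. The equation says that $\sigma\partial_tu$ is the tangential part of $\operatorname{div}(\sigma\nabla u)$. So for a Lipschitz function $\xi$, integration by parts and completion of the square give
\begin{align*}
\frac d{dt}\int_Me_\alpha(u)\exp\xi
&=\int_M\Big(e_\alpha(u)\partial_t\xi-2\alpha\sigma\big(\abs{\partial_tu}^2+\langle\partial_tu,\nabla\xi\cdot\nabla u\rangle\big)\Big)\exp\xi\\
&\le\int_Me_\alpha(u)\Big(\partial_t\xi+\frac\alpha2\abs{\nabla\xi}^2\Big)\exp\xi .
\end{align*}
The first line with $\xi=0$ gives \eqref{energy}. For \eqref{gauss} take $\xi=-d_x^2/\ell$ with $\ell=\lambda-3(t-a)$. Then $\partial_t\xi+\frac\alpha2\abs{\nabla\xi}^2\le(2\alpha-3)d_x^2/\ell^2\le0$. Finally, under the hypothesis of \eqref{ball}, the weight on the left of \eqref{gauss} exceeds $1/3$ on $B_r(x)$.
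\end{proof}

We use three standard facts from linear theory. Here $\norm{\cdot}_p$ is the norm of $L^p(M\times[a,b])$.

\smallskip
\noindent{\bf (L)} \cite[Ch.~IV, \S9]{LSU} For $1<p<\infty$, $b-a\le1$ and smooth $w:M\times[a,b]\to\Real^k$,
\[
\norm{\partial_tw}_p+\norm{\nabla^2w}_p\le K(M,k,p)\big(\norm{\partial_tw-\triangle w}_p+\norm{\nabla^2w(a)}_{L^p(M)}\big).
\]

\noindent{\bf (E)} \cite[Ch.~II, Lemma 3.3]{LSU} On a cylinder in $2+1$ dimensions, $L^5$ bounds for $w$, $\partial_tw$ and $\nabla^2w$ bound $w$ and $\nabla w$ in the parabolic H\"older space $C^\gamma$, for $\gamma<1/5$.

\smallskip
\noindent{\bf (S)} \cite{Ed,Schlag} Let $w$ be a bounded smooth solution on a cylinder of a system $\partial_tw=P^{jl}\nabla^2_{jl}w+F$ with $\langle P^{jl}\theta_j\theta_l\zeta,\zeta\rangle\ge\abs\theta^2\abs\zeta^2$. Parabolic $C^{n+\gamma}$ bounds for $P$ and $F$ give a $C^{n+2+\gamma}$ bound for $w$ on smaller cylinders with the same top. The bound holds down to the bottom if the initial value is bounded in $C^{n+2+\gamma}$.
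\smallskip

The next lemma is the main estimate. Let $C_N=\max_N\abs A$. A solution of the $\alpha$-flow with $1<\alpha\le\alpha_0$ satisfies
\begin{equation}\label{ineq}
\abs{\partial_tu-\triangle u}\le2(\alpha_0-1)\abs{\nabla^2u}+C_N\abs{\nabla u}^2+h
\end{equation}
with $h=0$. The term $h$ is included for use in Section \ref{sec:appl}.

\begin{lem}\label{lem:Lp}
There are $\alpha_0\in(1,3/2]$, $\eps_1>0$ and $C$, depending only on $M$ and $N$, with the following property. Let $p\in\{2,5\}$, $b-a\le1$, and let $B$ be a ball of radius at most $r_0$. Let $u:M\times[a,b]\to N$ be smooth and satisfy \eqref{ineq} and
\begin{equation}\label{small}
\sup_{a\le t\le b}\int_B\abs{\nabla u(t)}^2dv\le\eps_1 .
\end{equation}
Let $0\le\eta\le1$ be smooth and supported in $B\times[a,b]$, and put $w=\eta^2u$ and $\Lambda=\abs{\partial_t\eta}+\abs{\nabla\eta}^2+\abs{\nabla^2\eta}$. Then
\[
\norm{\partial_tw}_p+\norm{\nabla^2w}_p\le C\big(\norm\Lambda_p+\norm h_p+\norm{\nabla^2w(a)}_{L^p(M)}\big).
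\]
\end{lem}

\begin{proof}
Let $f=\eta\abs{\nabla u}$. Since $u$ is bounded and $2f\abs{\nabla\eta}\le f^2+\Lambda$,
\[
\abs{\partial_tw-\eta^2\partial_tu}+\abs{\nabla^2w-\eta^2\nabla^2u}\le C(f^2+\Lambda).
\]
Hence
\begin{gather}
\abs{\partial_tw-\triangle w}\le2(\alpha_0-1)\abs{\nabla^2w}+C(f^2+\Lambda)+h,\label{heat}\\
\eta\abs{\nabla f}\le\eta^2\abs{\nabla^2u}+f\abs{\nabla\eta}\le\abs{\nabla^2w}+C(f^2+\Lambda).\label{gradf}
\end{gather}
At a fixed time, apply the Sobolev inequality $W^{1,1}_0(B)\subset L^2(B)$ to $f^p$, and then H\"older's inequality with $\frac12+\frac{p-2}{2p}+\frac1p=1$:
\[
\Big(\int f^{2p}\Big)^{\frac12}\le C\int_B\abs{\nabla u}\,f^{p-2}\,\eta\abs{\nabla f}\le C\sqrt{\eps_1}\Big(\int f^{2p}\Big)^{\frac{p-2}{2p}}\Big(\int\abs{\eta\nabla f}^p\Big)^{\frac1p}.
\]
Cancel the common factor, take $p$-th powers and integrate in time. This gives $\norm{f^2}_p\le C\sqrt{\eps_1}\norm{\eta\nabla f}_p$. For small $\eps_1$, \eqref{gradf} turns it into
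\[
\norm{f^2}_p\le C\sqrt{\eps_1}\big(\norm{\nabla^2w}_p+\norm\Lambda_p\big).
\]
Now insert \eqref{heat} into (L). The coefficient of $\norm{\nabla^2w}_p$ on the right is at most $K(2(\alpha_0-1)+C\sqrt{\eps_1})$. We fix $\alpha_0$ and $\eps_1$ so that this is at most $1/2$ for both values of $p$, and absorb the term.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $1<\alpha\le\alpha_0$, $r\le r_0$ and $0<b-a\le1$. Let $u$ be a smooth solution of the $\alpha$-flow on $M\times[a,b]$ satisfying \eqref{small} with $B=B_r(x)$. Then each derivative of $u$ is bounded on $B_{r/2}(x)\times[\frac{a+b}2,b]$ in terms of its order, $M$, $N$, $r$ and $b-a$ only. If the bounds may also depend on $u(a)$, they hold on $B_{r/2}(x)\times[a,b]$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:Lp} with $p=5$. For the first claim take $\eta=0$ at $t=a$ and $\eta=1$ on $B_{3r/4}(x)\times[\frac{3a+b}4,b]$. For the second take $\eta$ independent of $t$. By (E), $u$ and $\nabla u$ are bounded in $C^\gamma$ on the cylinder where $\eta=1$. In an orthonormal frame, \eqref{flow} has the form in (S) with $F=A(u)(\nabla u,\nabla u)$ and
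\begin{equation}\label{symbol}
\langle P^{jl}\theta_j\theta_l\zeta,\zeta\rangle=\abs\theta^2\abs\zeta^2+2(\alpha-1)\frac{\langle\theta_j\nabla_ju,\zeta\rangle^2}{1+\abs{\nabla u}^2}.
\end{equation}
Both $P$ and $F$ are smooth functions of $(u,\nabla u)$, uniformly in $\alpha$. So repeated use of (S) gives all the bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By the appendix, there is a unique smooth solution $u$ on a maximal interval $[0,T)$. By \eqref{energy} and H\"older's inequality,
\[
\int_{B_r(x)}\abs{\nabla u(t)}^2dv\le E_\alpha(u_0)^{1/\alpha}\Vol(B_r(x))^{1-1/\alpha}\le\eps_1
\]
for some $r>0$ independent of $x$ and $t$. Lemma \ref{lem:smooth}, applied on time intervals of a fixed length, bounds every derivative of $u$ on $M\times[0,T)$. If $T$ were finite, $u$ would extend smoothly to time $T$ and then beyond it. So $T=\infty$.

The function $t\mapsto\int_M\abs{\partial_tu}^2dv$ is Lipschitz, and it is integrable by \eqref{energy}, so it tends to $0$. By Arzel\`a-Ascoli, $u(\cdot,t_i)$ subconverges smoothly. The right side of \eqref{flow} vanishes at the limit, and this is the Euler-Lagrange equation of $E_\alpha$.
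\end{proof}

\section{The limit of the flow as $\alpha\to1$}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $u_i=u_{\alpha_i}$, $e_i=e_{\alpha_i}(u_i)$ and $E_0=E(u_0)+\Vol(M)+1$. By \eqref{energy}, for large $i$,
\begin{equation}\label{bounds}
\int_Me_i(t)\,dv\le E_0\quad\text{for all }t,\qquad\int_0^\infty\int_M\abs{\partial_tu_i}^2dv\,dt\le E_0 .
\end{equation}
Pass to a subsequence such that $u_i\rightharpoonup u$ in $W^{1,2}_{\rm loc}(M\times[0,\infty))$ and $e_i\,dv\,dt\rightharpoonup\mu$ as Radon measures. Then $\mu(M\times I)\le E_0\abs I$ for every interval $I$. So $\mu$ charges no time slice, and the lower limit in the definition of $\Sigma$ is a limit:
\begin{equation}\label{limit}
\Psi_R(z):=\lim_{i\to\infty}\Psi_R^{\alpha_i}(u_i,z)=\int_{M\times[t-4R^2,t-R^2]}\exp\Big(\frac{-d_x^2}{4(t-s)}\Big)\frac{\varphi_x^2}{t-s}\,d\mu .
\end{equation}

(i) Call $z=(x,t)\in M\times[0,\infty)$ \emph{regular} if it has a neighborhood on which each derivative of $u_i$ is bounded uniformly for large $i$. We show that the regular points are exactly the points outside $\Sigma$.

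Suppose $t=0$. By \eqref{ball} with $a=0$ and $\lambda=4r^2$, we have $\int_{B_r(x)}e_i(s)\,dv\le C(u_0)r^2$ for $0\le s\le r^2$. For small $r$, Lemma \ref{lem:smooth} shows that $z$ is regular. Also $z\notin\Sigma$ by definition.

Suppose $t>0$ and $z$ is regular. Split \eqref{limit} into the parts inside and outside a small fixed ball $B_\rho(x)$. For small $R$ we get $\Psi_R(z)\le CR^2+3E_0\exp(-\rho^2/16R^2)$. This tends to $0$ with $R$, so $z\notin\Sigma$.

Suppose $t>0$ and $z\notin\Sigma$, so that $\Psi_R(z)<\eps_0$ for some admissible $R$. Since $\int_{t-4R^2}^{t-R^2}\frac{ds}{t-s}=\log4>1$, for every large $i$ there is $s_i\in[t-4R^2,t-R^2]$ with
\[
\int_Me_i(s_i)\exp(-d_x^2/\lambda_i)\,\varphi_x^2\,dv<\eps_0,\qquad\lambda_i=4(t-s_i)\in[4R^2,16R^2].
\]
As $e_i\ge1$, this forces $R^2\le C\eps_0$ with $C=C(M,r_0)$. Where $\varphi_x\ne1$, the Gaussian is at most $\exp(-r_0^2/16R^2)\le16R^2/r_0^2$. So we can remove the cut-off:
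\[
\int_Me_i(s_i)\exp(-d_x^2/\lambda_i)\,dv\le C_1(1+E_0)\eps_0,\qquad C_1=C_1(M,r_0).
\]
We require $\eps_0$ to be so small that $C\eps_0\le r_0^2$ and $3C_1(1+E_0)\eps_0\le\eps_1$. For $t-R^2\le s\le t+R^2/4$ we have
\[
(R/2)^2+3(s-s_i)\le R^2+3(t-s_i)\le\lambda_i,
\]
and so \eqref{ball} gives $\int_{B_{R/2}(x)}e_i(s)\,dv\le\eps_1$. By Lemma \ref{lem:smooth} on the interval $[t-R^2,t+R^2/4]$, the point $z$ is regular.

The regular points form an open set, so $\Sigma$ is closed. Off $\Sigma$, the weak convergence $u_i\rightharpoonup u$ is locally smooth by Arzel\`a-Ascoli.

(ii) Let $0<R\le r_0$ and $\tau\ge4R^2$. Take points $z_j=(x_j,t_j)\in\Sigma$, $1\le j\le n$, with $t_j\in[\tau,\tau+R^2]$ and with the $x_j$ at mutual distance at least $R$. By comparing areas, a ball of radius $mR$, $m\in\mathbb N$, contains at most $C(M)m^2$ of the $x_j$. Hence $\sum_j\exp(-d_{x_j}^2/16R^2)\le C(M)$ on $M$, and \eqref{limit} gives
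\[
n\eps_0\le\sum_j\Psi_R(z_j)\le\frac{C}{R^2}\,\mu\big(M\times[\tau-4R^2,\tau]\big)\le4CE_0 .
\]
Thus $n\le L:=4CE_0/\eps_0$. Taking $\tau=t$ and $R$ small shows that $\Sigma_t$ has at most $L$ points. Taking a maximal family shows that $\Sigma\cap(M\times[\tau,\tau+R^2])$ is covered by at most $L$ cylinders $B_R(x_j)\times[\tau,\tau+R^2]$. So for small $R$, at most $L(1+(t_2-t_1)/R^2)$ such cylinders cover $\Sigma\cap(M\times[t_1,t_2])$. Letting $R\to0$ yields
\[
\mathcal P^2\big(\Sigma\cap(M\times[t_1,t_2])\big)\le CL(t_2-t_1).
\]

(iii) By (i), $u(0)=u_0$ and $\partial_tu=\triangle u+A(u)(\nabla u,\nabla u)$ off $\Sigma$. By \eqref{bounds}, $\nabla u\in L^\infty_tL^2_x$ and $\partial_tu\in L^2$. Fix a time $t$ at which $\nabla u(t)$ and $\partial_tu(t)$ lie in $L^2(M)$. Let $U_r$ be the $r$-neighborhood of the finite set $\Sigma_t$. Choose $0\le\chi_r\le1$ vanishing near $\Sigma_t$, equal to $1$ outside $U_r$, and with $\abs{\nabla\chi_r}\le C/r$.

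Test the equation at time $t$ with $\chi_r\psi$, where $\psi\in C^\infty(M,\Real^k)$. Since $\norm{\nabla\chi_r}_{L^2}$ is bounded, the term containing $\nabla\chi_r$ is at most $C\norm{\nabla u(t)}_{L^2(U_r)}$, which tends to $0$ with $r$. Therefore
\[
\int_M\langle\partial_tu,\psi\rangle+\langle\nabla u,\nabla\psi\rangle\,dv=\int_M\langle A(u)(\nabla u,\nabla u),\psi\rangle\,dv
\]
for almost every $t$ and all $\psi$. Integration in $t$ gives the weak form of the flow.
\end{proof}

\begin{rem}
Since $\Sigma$ is the set of non-regular points, it does not depend on $\varphi$ or on the small number $\eps_0$. The dependence of $\eps_0$ on $E_0$ arose only in removing the cut-off. If the definition of $\Sigma$ is restricted to radii with $E_0\exp(-r_0^2/16R^2)\le\eps_1/6$, the same proof works with $\eps_0=\eps_1/6$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Up to its first singular time, $\hat u$ is the unique smooth solution with initial value $u_0$ \cite{St1}. So $\hat u=u$ on $M\times[0,T)$, and we may assume $T<\infty$. Then $\Sigma_T\ne\emptyset$, because $\Sigma$ is closed.

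If $x\notin\Sigma_T$, then $\nabla\hat u$ is bounded near $(x,T)$. Conversely, let $\nabla\hat u$ be bounded on $B_\rho(x)\times[T-\rho^2,T)$. Apply \eqref{ball} with $a=T-2r^2/3$ and $\lambda=4r^2$, for small $r$. Since $u_i(a)\to\hat u(a)$ smoothly,
\[
\limsup_{i\to\infty}\ \sup_{a\le s\le a+r^2}\int_{B_r(x)}e_i(s)\,dv\le Cr^2+3E_0\exp(-\rho^2/4r^2)<\eps_1 .
\]
By Lemma \ref{lem:smooth}, $(x,T)$ is regular. Thus $\Sigma_T$ is the blow-up set of $\hat u$ at time $T$, and $T$ is the first singular time.

For $\lambda>0$ and $a<T$, \eqref{gauss} gives
\[
m_j\le\lim_{i\to\infty}\int_Me_i(T)\exp\Big(\frac{-d_{p_j}^2}{\lambda}\Big)dv\le\int_M(1+\abs{\nabla\hat u(a)}^2)\exp\Big(\frac{-d_{p_j}^2}{\lambda+3(T-a)}\Big)dv .
\]
As $a\uparrow T$ and then $\lambda\downarrow0$, the right side tends to $\hat m_j$.
\end{proof}

\section{An application to minimizing sequences}\label{sec:appl}

For a Lipschitz map $f:M\to N$, let $m(f)$ be the infimum of $E$ over smooth maps homotopic to $f$. Mollifying and projecting to $N$ shows that $m(f)\le E(f)$. We write $E(f;D)$ for the energy in a set $D$, and $D_\rho$ for the disc $\{\abs y\le\rho\}$.

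\begin{lem}\label{lem:glue}
Let $D$ be a closed disc in an isothermal chart. Let $f,v:M\to N$ be smooth maps that agree outside $D$, with $f$ equal to a constant $q$ on $D$. Then $m(v)\le m(f)+E(v;D)$.
\end{lem}

\begin{proof}
Choose the coordinate so that $D=D_1$. Let $H_s$, $0\le s\le1$, be a smooth homotopy from an arbitrary smooth map $g=H_0$ in the class of $f$ to $f=H_1$. Put $\beta(s)=H_s(0)$, so that $\beta(1)=q$. For $\rho<1/2$, let $c:M\to M$ be the identity outside $D_{2\rho}$, and let $c(y)=2(\abs y-\rho)_+\,y/\abs y$ in $D_{2\rho}$. Define a homotopy by
\[
F_s(y)=\begin{cases}
H_s(c(y)),&y\in M\setminus D_\rho,\\[2pt]
\beta\Big(s+(1-s)\big(\frac{\log\abs y}{\log\rho}-1\big)\Big),&\rho^2\le\abs y\le\rho,\\[4pt]
v(y/\rho^2),&\abs y\le\rho^2 .
\end{cases}
\]
The map $F_1$ equals $v$ outside $D$ and $q$ on $D\setminus D_{\rho^2}$. Letting the inner radius grow from $\rho^2$ to $1$ deforms it to $v$. So, by conformal invariance of $E$,
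\[
m(v)\le E(F_0)\le E(g)+C\rho^2+\frac C{\abs{\log\rho}}+E(v;D),
\]
with $C$ independent of $\rho$. Let $\rho\to0$ and take the infimum over $g$.
\end{proof}

Call a sequence of smooth maps $u_i$ \emph{almost minimizing} if $E(u_i)$ converges and $E(u_i)-m(u_i)\to0$. The homotopy class may vary with $i$, and this is what makes an induction possible.

\begin{lem}\label{lem:step}
Let $u_i$ be almost minimizing, with $u_i\rightharpoonup u$ in $W^{1,2}$. Along a subsequence, one of the following holds.

(a) $u$ is a smooth harmonic map, homotopic to $u_i$, and $E(u)=\lim E(u_i)$.

(b) There are a harmonic map $\omega:S^2\to N$ with $E(\omega)\ge\eps_1$ and an almost minimizing sequence $f_i\rightharpoonup u$ with $\lim E(f_i)=\lim E(u_i)-E(\omega)$.

If $\pi_2(N)=0$, then (a) holds.
\end{lem}

\begin{proof}
Choose $\alpha_i\to1$ in $(1,\alpha_0]$ with $E_{\alpha_i}(u_i)\le E(u_i)+\Vol(M)+1/i$. Let $U_i$ be the $\alpha_i$-flow starting at $u_i$. Since $E_{\alpha_i}(U_i(t))\ge m(u_i)+\Vol(M)$, \eqref{energy} gives $\int_0^1\int_M\abs{\partial_tU_i}^2\to0$. Pick $t_i\in[0,1]$ with $h_i=\abs{\partial_tU_i(t_i)}\to0$ in $L^2(M)$, and put $v_i=U_i(t_i)$. Then $v_i$ is homotopic to $u_i$, $v_i\to u$ in $L^2$, $m(u_i)\le E(v_i)\le E(u_i)+1/i$, and
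\begin{equation}\label{approx}
\abs{\triangle v_i+A(v_i)(\nabla v_i,\nabla v_i)}\le2(\alpha_i-1)\abs{\nabla^2v_i}+h_i .
\end{equation}

Let $r_i$ be the largest $r\le r_0$ with $\max_xE(v_i;B_r(x))\le\eps_1$. Regard $v_i$ as a time-independent map on $M\times[0,r_i^2]$; it satisfies \eqref{ineq} with $h=h_i$. Apply Lemma \ref{lem:Lp} with $p=2$ and $B=B_{r_i}(x)$, choosing $\eta=0$ at $t=0$, $\eta=1$ on $B_{r_i/2}(x)\times[r_i^2/2,r_i^2]$, and $\Lambda\le Cr_i^{-2}$. This gives
\begin{equation}\label{W22}
r_i\norm{\nabla^2v_i}_{L^2(B_{r_i/2}(x))}\le C\qquad\text{for all }x\in M .
\end{equation}

Suppose that $r_i$ stays away from $0$ along a subsequence. Then $v_i$ is bounded in $W^{2,2}(M)$, so it converges to $u$ uniformly and in $W^{1,2}$. By \eqref{approx}, $u$ is a harmonic map of class $W^{2,2}$, hence smooth by the usual bootstrap. This is (a).

Otherwise $r_i\to0$. Choose $x_i$ with $E(v_i;B_{r_i}(x_i))=\eps_1$. We may assume that $x_i$ converges. In an isothermal chart about the limit point, put $\tilde v_i(y)=v_i(x_i+r_iy)$. By \eqref{W22}, $\tilde v_i$ is bounded in $W^{2,2}_{\rm loc}(\Real^2)$. So a subsequence converges locally uniformly and in $W^{1,2}_{\rm loc}$ to a map $\omega$ with $\eps_1\le E(\omega)<\infty$, and $\omega$ is harmonic by \eqref{approx}. A finite energy harmonic map from a punctured disc extends smoothly across the puncture \cite[Theorem 3.6]{SU}. So $\omega$ extends to $S^2$; let $q=\omega(\infty)$.

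Let $\Pi$ be the nearest point projection onto $N$. Let $0\le\chi\le1$ be smooth, supported in $(1,3)$ and equal to $1$ near $2$. For large $R$ and then large $i$, replace $\tilde v_i$ on the annulus $\Omega_R=D_{3R}\setminus D_R$ by
\[
\Pi\big(\tilde v_i+\chi(\abs y/R)(q-\tilde v_i)\big).
\]
This does not change the homotopy class. As $i\to\infty$, the energies in $\Omega_R$ of the old and new maps have upper limits at most $C(E(\omega;\Omega_R)+\sup_{\Omega_R}\abs{\omega-q}^2)$, which tends to $0$ as $R\to\infty$.

Now let $R=R_i\to\infty$ slowly enough, with $R_ir_i\to0$, and let $D^i$ be the coordinate disc with center $x_i$ and radius $2R_ir_i$. We obtain smooth maps $v_i'$, homotopic to $v_i$ and equal to $q$ near $\partial D^i$, such that
\[
E(v_i')=E(u_i)+o(1),\qquad E(v_i';D^i)=E(\omega)+o(1).
\]
Let $f_i=v_i'$ outside $D^i$ and $f_i=q$ on $D^i$. Then $E(f_i)=E(u_i)-E(\omega)+o(1)$. Also $f_i\rightharpoonup u$, because $f_i=v_i$ outside a shrinking disc. By Lemma \ref{lem:glue},
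\[
m(f_i)\ge m(u_i)-E(v_i';D^i)=E(f_i)-o(1).
\]
So $f_i$ is almost minimizing, and (b) holds.

If $\pi_2(N)=0$, then $f_i$ is homotopic to $v_i'$, and so $E(f_i)\ge m(u_i)$. This contradicts $E(\omega)\ge\eps_1$, so the case $r_i\to0$ does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Apply Lemma \ref{lem:step} to $u_i$, then to $f_i$, and so on. Each occurrence of (b) keeps the weak limit $u$ and lowers the limiting energy by $E(\omega)\ge\eps_1$. So (a) occurs after finitely many steps, which shows that $u$ is harmonic and proves \eqref{identity}.

If $\pi_2(N)=0$, then (a) occurs at once. Thus $u$ lies in the given class and $E(u)=\lim E(u_i)$. Together with weak convergence, this gives strong convergence.
\end{proof}

\section{Appendix: local existence}

We use the standard local existence theorem for quasilinear systems \cite[Ch.~15, \S7]{Ta} (see also \cite{Hu}). It concerns systems
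\[
\partial_tu=P^{jl}(x,u,\nabla u)\nabla^2_{jl}u+F(x,u,\nabla u)
\]
for maps from a closed manifold to $\Real^k$, with smooth coefficients and with $P^{jl}\theta_j\theta_l$ symmetric and at least $\abs\theta^2I$. It states that each smooth initial value has a unique smooth solution for a short time.

Extend the projection $\Pi$ from a tubular neighborhood of $N$ to a smooth map of $\Real^k$. Put $v=\Pi(u)$ and consider
\begin{equation}\label{ext}
\partial_tu-\triangle u=2(\alpha-1)\frac{\langle\nabla^2_{jl}u,\nabla_jv\rangle\nabla_lv}{1+\abs{\nabla v}^2}-D^2\Pi(u)(\nabla u,\nabla u).
\end{equation}
For maps into $N$ this is \eqref{flow}. Its symbol is \eqref{symbol} with $\nabla v$ in place of $\nabla u$, so the theorem applies.

It remains to see that the solution stays in $N$. For a short time, $\nu=u-v$ is normal to $N$ at $v$. By \eqref{ext} and the chain rule,
\[
(\partial_t-\triangle)\nu=2(\alpha-1)\frac{\langle\nabla^2_{jl}u,\nabla_jv\rangle\nabla_lv}{1+\abs{\nabla v}^2}-D\Pi(u)(\partial_tu-\triangle u),
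\]
which is tangent to $N$ at $v$. Hence $(\partial_t-\triangle)\abs\nu^2=-2\abs{\nabla\nu}^2\le0$. Since $\nu(0)=0$, the maximum principle gives $\nu\equiv0$.

\end{document}
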